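# The classification of locally finite Hopf categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Crane and Yetter classified the semisimple bitensor categorifications of the double of a finite group. Décoppet–Yu and Green described all finite semisimple Hopf categories over an algebraically closed field of characteristic zero. We classify all split locally finite Hopf categories over any field, assuming neither semisimplicity, nor rigidity, nor finitely many simple objects. They correspond to exact factorizations of formal groups together with a Kac cohomology class. In particular, every finite Hopf category in characteristic zero is semisimple. We also show that in finite rank an antipode on the Grothendieck bialgebra lifts to the category. This removes semisimplicity from the Crane–Yetter theorem.

## 1. Introduction

### Previous results

Hopf categories were introduced by Crane and Frenkel [CF] as input for four-dimensional field theories. The best classification results I know are the following.

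* Crane and Yetter [CY] showed that the semisimple bitensor categorifications of the double $D(\mathbb N[Q])$ of a finite group $Q$, over an algebraically closed field, are classified by the third cohomology of a double complex.
* Lu, Yan and Zhu [LYZ] showed that a finite-dimensional Hopf algebra with a positive basis comes from an exact factorization of a finite group.
* Green [Gr] showed that finite semisimple Hopf categories correspond to fusion 2-categories with a fiber 2-functor. Décoppet and Yu [DY] classified the latter over an algebraically closed field of characteristic zero. Their data are exact factorizations of finite groups with a 4-cocycle trivialized on both factors.

Non-semisimple tensor 2-categories have recently been introduced [DSZ], but I know of no earlier classification of non-semisimple Hopf categories.

### New results

Let $k$ be any field. An essentially small $k$-linear abelian category is *locally finite* if its objects have finite length and its Hom spaces are finite-dimensional. It is *finite* if it is the category of finite-dimensional modules over a finite-dimensional algebra. It is *split* if every simple object has endomorphism algebra $k$, which is automatic when $k=\bar k$.

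A *Hopf category* is a biunital bitensor category in the sense of [CY] that has an antipode. Its structure functors need only be right exact; see §2.

By a *formal group* we mean the formal spectrum of the dual of a pointed cocommutative Hopf algebra. Examples are abstract groups, finite group schemes over $\bar k$, and the formal groups of Lie algebras. An *exact factorization* $\Gamma=FG$ is a pair of closed subgroups for which multiplication $F\times G\to\Gamma$ is an isomorphism. Its Kac cohomology group $\mathbb H^3(G,F)$ is recalled in §5.

**Theorem A.** *Equivalence classes of split locally finite Hopf categories over $k$ are in bijection with isomorphism classes of pairs consisting of an exact factorization $\Gamma=FG$ of formal groups and a class $\omega\in\mathbb H^3(G,F)$. The underlying category is that of modules over the commutative algebra $\mathcal O(G\times F)$.*

**Corollary B.** *Over any field of characteristic zero, every finite Hopf category, split or not, is semisimple. Over an algebraically closed field of characteristic $p$, finite Hopf categories are classified by exact factorizations of finite group schemes with a class in $\mathbb H^3$.*

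Call a split locally finite bitensor category *exact of finite rank* if it has finitely many simple objects, its unit has finite length, and its structure functors are exact and preserve finite length. Its rational Grothendieck group $K_0$ is then a *based bialgebra*: it has a finite basis in which the product, unit, coproduct and counit have coefficients in $\mathbb N$.

**Theorem C.** *An exact bitensor category of finite rank is a Hopf category if and only if $K_0$ is a Hopf algebra.*

A *categorification* of a based bialgebra $H$ is such a category together with an isomorphism $K_0\cong H$ of based bialgebras. Equivalences must respect this isomorphism. For semisimple categories this is the notion used in [CY].

Suppose $H$ has an antipode. Then $H$ is the bicrossed product $H(G_0,F)$ of an exact factorization $\Gamma_0=FG_0$ of a finite group, by Proposition 6.1, an integral form of [LYZ].

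**Theorem D.**

1. *Categorifications of $H(G_0,F)$ are classified by isomorphism classes of pairs $(N,\omega)$, where $N$ is a connected formal group with a $\Gamma_0$-action and $\omega\in\mathbb H^3(N\rtimes G_0,F)$.*
2. *In characteristic zero these data are a class in $\mathbb H^3(G_0,F)$, a Lie algebra $\mathfrak n$ with a $\Gamma_0$-action, and an element of*
$$H^3(\mathfrak n,k)^{G_0}\big/H^3(\mathfrak n,k)^{\Gamma_0}.$$
3. *For $D(\mathbb N[Q])$ we have $\Gamma_0=Q\times Q$, $F=Q\times1$, and $G_0$ is the diagonal. If $k=\bar k$ and $H_i=H_i(Q,\mathbb Z)$, then*
$$\mathbb H^3(G_0,F)\cong\operatorname{Hom}\big((H_1\otimes H_3)^{\oplus2}\oplus(H_2\otimes H_2)\oplus\operatorname{Tor}(H_1,H_2)^{\oplus2},\,k^\times\big).$$

The Crane–Yetter theorem is the case $N=1$ of part 1 for the double, and part 3 evaluates their cohomology group. The setting of [DY, Gr] is the case of Theorem A in which $\Gamma$ is a finite abstract group and $k=\bar k$ has characteristic zero.

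The main new step is Proposition 3.1, which says that an antipode forces the underlying algebra to be commutative. No 2-categorical reconstruction is used. Non-split categories are not classified here.

## 2. The setting

We use pseudocompact algebras and modules, that is, duals of coalgebras and comodules. Tensor products are completed, maps are continuous, and ideals are closed. The following facts are standard [Ga, Br, Ta].

* A locally finite category consists of the finite-dimensional objects of $A\text{-Mod}$ for some pseudocompact algebra $A$. If it is split, we may choose $A$ *elementary*, meaning that all simple modules are one-dimensional. Tensor products of elementary algebras are elementary.
* Every module is the inverse limit of its finite-dimensional quotients and has a projective cover. A map is surjective if it is surjective modulo the radical.
* The functor $M\otimes_A-$ commutes with cofiltered limits. It is exact if and only if $M$ is projective over $A$.
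* The linear, right exact, product-preserving functors between module categories are those of the form $M\otimes_A-$ for a bimodule $M$. Natural transformations are bimodule maps.

From now on, a functor between module categories is one of this kind. Put $A\text{-Mod}\boxtimes B\text{-Mod}=(A\otimes B)\text{-Mod}$, which extends Deligne's product. Every right exact functor between locally finite categories extends to a functor in our sense. We do not require functors to preserve finite length unless we say so.

**Definition.** A *locally finite bitensor category* is a category $\mathcal C=A\text{-Mod}$ with functors
$$m:\mathcal C\boxtimes\mathcal C\to\mathcal C,\quad I:k\text{-Mod}\to\mathcal C,\quad \Delta:\mathcal C\to\mathcal C\boxtimes\mathcal C,\quad \epsilon:\mathcal C\to k\text{-Mod}$$
and the following structure. We write $Y\cdot Z=m(Y\boxtimes Z)$ and identify $I$ with $I(k)$.

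* $(m,I)$ is a monoidal structure, with associator $\alpha:m(m\boxtimes1)\to m(1\boxtimes m)$.
* $\Delta$ and $\epsilon$ are strong monoidal. The tensorator of $\Delta$ is $\phi:\Delta Y\cdot\Delta Z\to\Delta(Y\cdot Z)$.
* There are a coassociator $\beta:(\Delta\boxtimes1)\Delta\to(1\boxtimes\Delta)\Delta$ and two counit constraints. They are monoidal isomorphisms and satisfy the dual pentagon and triangle axioms.

An *equivalence* is an equivalence of categories that is compatibly monoidal and comonoidal.

These are the axioms of [CY]. Four *main axioms* involve only $\alpha,\phi,\beta$: the two pentagons, and the compatibilities of $\phi$ with $\alpha$ and with $\beta$. The other twelve involve the seven unit and counit constraints and are tabulated in [CY].

Endofunctors of $\mathcal C$ have a convolution product $T*T'=m(T\boxtimes T')\Delta$, with unit $I\epsilon$. We call $\mathcal C$ a *Hopf category* if there is a functor $S$ with
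$$S*\mathrm{id}\cong I\epsilon\cong\mathrm{id}*S.$$
As for any bimonoid in a symmetric monoidal category (here, functors up to isomorphism), this holds if and only if the *shear*
$$W=(1\boxtimes m)(\Delta\boxtimes1)$$
is an equivalence.

**Lemma 2.1.** *Let $A$ and $B$ be elementary. An exact functor $A\text{-Mod}\to B\text{-Mod}$ sending simples to simples is isomorphic to restriction along a homomorphism $B\to A$. If the functor is an equivalence, this homomorphism is an isomorphism.*

*Proof.* Write the functor as $M\otimes_A-$. The right module $M$ is projective, and $\dim M\otimes_AL=1$ for every simple $L$. Hence $M\cong A_A$, by uniqueness of projective covers. The left action of $B$ gives the homomorphism. It is the map induced on the endomorphism algebras of the forgetful functors, so it is bijective for an equivalence. ∎

## 3. An antipode forces commutativity

**Proposition 3.1.** *Let $A\text{-Mod}$ be a Hopf category with $A$ elementary, and write $\epsilon=E\otimes_A-$. Then $A$ is commutative, and the modules $I$ and $E$ are quotients of $A$.*

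*Proof.* Identify endofunctors with $A$-bimodules and put $\Theta(T)=T*\mathrm{id}$. This categorifies the familiar Heisenberg double isomorphism. It is an autoequivalence of the category of bimodules, with inverse $-*S$. The unit and counit constraints give
$$\Theta(I\otimes E)\cong A,\qquad \Theta(M)\otimes_AI\cong M\otimes_AI,\qquad E\otimes_A\Theta(M)\cong E\otimes_AM.\tag{1}$$
Indeed, $I\epsilon*\mathrm{id}\cong\mathrm{id}$. Also $\Theta(T)(I)\cong T(I)\cdot I\cong T(I)$, and $\epsilon\,\Theta(T)\cong(\epsilon T\boxtimes\epsilon)\Delta\cong\epsilon T$.

By Lemma 2.1, $\Theta$ is restriction along an automorphism of $A\otimes A^{\mathrm{op}}$. In particular it preserves dimensions. Both $I$ and $E$ are nonzero, because $\epsilon(I)\cong k$.

*Step 1: $I$ is cyclic.* The bimodule $A$ is cyclic, so its space of maps to any simple bimodule has dimension at most one. By (1), the same holds for $I\otimes E$. Thus
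$$\dim\operatorname{Hom}(I,L)\cdot\dim\operatorname{Hom}(E,R)\le1$$
for all simple left modules $L$ and simple right modules $R$. Taking $R$ to be a quotient of $E$ shows that the top of $I$ is multiplicity free. So there is a surjection $\pi:A\to I$.

*Step 2: $E$ has a simple quotient $R$ with $R\otimes_AI\cong k$.* Let $A/\mathfrak m$ be a simple quotient of $I$. The ideal $\mathfrak m$ is two-sided, so $A/\mathfrak m$ is also a simple quotient of the bimodule $A$. By (1), this bimodule is $\Theta(L\otimes R)$ for simple quotients $L$ of $I$ and $R$ of $E$. By (1) again,
$$L\otimes(R\otimes_AI)\cong I/\mathfrak mI\ne0.$$
Since $I$ is cyclic, $R\otimes_AI$ has dimension at most one. So it has dimension one.

*Step 3: $I\cong A/\mathfrak a$ for a two-sided ideal $\mathfrak a$.* For each left module $Y$, the map $\pi$ induces a natural surjection of left modules
$$\Theta(Y\otimes R)\longrightarrow\Theta(Y\otimes R)\otimes_AI.\tag{2}$$
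The target is isomorphic to $Y$, by (1) and Step 2. If $Y$ is finite-dimensional, the source has dimension $\dim Y$, so (2) is bijective. Both sides commute with cofiltered limits, so (2) is bijective for every $Y$.

Taking $Y=I$ gives $I\cong\Theta(I\otimes R)$ as left modules. But $\Theta(I\otimes R)$ is a quotient *bimodule* of $\Theta(I\otimes E)\cong A$. This proves Step 3.

*Step 4: $A$ is commutative.* The relations (1) are symmetric in left and right. Hence also $E\cong A/\mathfrak b$ with $\mathfrak b$ two-sided. So $I\otimes E$ is the quotient of $A\otimes A^{\mathrm{op}}$ by a two-sided ideal. Such a module is generated by one vector over its own endomorphism algebra.

Restriction along an automorphism preserves this property, so the bimodule $A$ has it too. Its endomorphism algebra is the centre $Z(A)$. Thus $A=Z(A)a$ for some $a$, and $A$ is commutative. ∎

## 4. The exact factorization

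### Correspondences

A *formal scheme* will mean the formal spectrum of a commutative elementary algebra. Sets are the discrete formal schemes. A correspondence $Y\leftarrow Z\to Y'$ defines a functor $[Z]$, given by the bimodule $\mathcal O(Z)$. Composition of these functors corresponds to fibre product, and $\boxtimes$ to Cartesian product. Call $Z$ a *relation* if $Z\to Y\times Y'$ is a closed embedding.

**Lemma 4.1.** *If $Z$ is a relation, then $\operatorname{Aut}[Z]=\mathcal O(Z)^\times$. Any correspondence $Z'$ with $[Z']\cong[Z]$ is uniquely isomorphic to $Z$.*

*Proof.* Put $B=\mathcal O(Y\times Y')$. The first claim holds because $\mathcal O(Z)$ is a quotient of $B$.

For the second, write $\mathcal O(Z')=Bu$. Then $u$ is a unit because $1\in Bu$, and $u\in B\cdot1$ because $u^2\in Bu$. So $B\to\mathcal O(Z')$ is surjective. Its kernel is the annihilator of the module $\mathcal O(Z')\cong\mathcal O(Z)$, which is the ideal of $Z$. ∎

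### Squares

Given an exact factorization $\Gamma=FG$, a *square* is a quadruple of edges $t,b\in G$ (top, bottom) and $\ell,r\in F$ (left, right) with $tr=\ell b$. Any two adjacent edges may be chosen freely and determine the square. So the squares form a formal scheme $X\cong G\times F$.

Write $x|y$ for the horizontal composite, defined when $r(x)=\ell(y)$. Write $u/v$ for the vertical composite, defined when $b(u)=t(v)$. Each operation makes $X$ a groupoid. The identities for $|$ form a copy of $F$, and those for $/$ form a copy of $G$. We obtain correspondences
$$m:(x,y)\rightsquigarrow x|y,\qquad \Delta:u/v\rightsquigarrow(u,v),\qquad I:\mathrm{pt}\leftarrow F\to X,\qquad \epsilon:X\leftarrow G\to\mathrm{pt}.\tag{3}$$
For a finite group, their $\mathbb Q$-linearization is the based Hopf algebra $H(G,F)$.

The next lemma adapts ideas from [LYZ] and from the theory of vacant double groupoids [Ma, AN].

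**Lemma 4.2.** *Let $X$ be a formal scheme with closed subschemes $F,G$, and with partial operations $|$ and $/$ defined on closed subschemes of $X^2$. The following are equivalent.*

* *The correspondences (3) satisfy the bialgebra identities up to isomorphism, and their shear is the graph of an automorphism.*
* *These data are the squares of an exact factorization $\Gamma=FG$.*

*The factorization is then unique.*

*Proof.* We work with points valued in an arbitrary formal scheme. All constructions are natural, so Yoneda's lemma applies. The first condition says the following.

1. Both operations are associative, with one side defined exactly when the other is.
2. For each $x$ there are unique $\ell(x),r(x)\in F$ for which $\ell(x)|x$ and $x|r(x)$ are defined, and both composites equal $x$. The same holds for $/$, with $t(x),b(x)\in G$.
3. The composite $u/v$ is defined and lies in $F$ exactly when $u,v\in F$. The same holds for $|$ and $G$. Also $F\cap G$ is a single point $e$.
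4. We have $x|y=u/v$ exactly when there are $x_i,y_i$ with $x=x_1/x_2$, $y=y_1/y_2$, $u=x_1|y_1$ and $v=x_2|y_2$. These are then unique.
5. For all $x,y$ there is a unique decomposition $x=u/z$ with $z|y$ defined. For all $u,v$ there is a unique decomposition $v=z|y$ with $u/z$ defined.

Squares satisfy 1–5, because a subdivision of a square is freely determined by factorizations of its top and right edges.

Conversely, assume 1–5. They are invariant under the reflection that exchanges $x|y$ with $y/x$, $F$ with $G$, $r$ with $t$, and $\ell$ with $b$. So each statement below also holds in reflected form.

If $x|y$ is defined, associativity applied to $(x|r(x))|y$ gives $r(x)=\ell(y)$. Associativity also gives $\ell(x|y)=\ell(x)$ and $r(x|y)=r(y)$. For $f\in F$, property 2 gives $\ell(f)=r(f)=f$, and property 3 gives $t(f)=b(f)=e$. So $F$ is a monoid under $/$ with unit $e$.

Applying 4 and 3 to $(u/v)|r(u/v)=u/v$ gives $r(u/v)=r(u)r(v)$. In the same way $\ell(u/v)=\ell(u)\ell(v)$. Property 5 with $y=f\in F$ reads:

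$(*)$ For every $x$ and $f$ there is a unique decomposition $x=u/z$ with $r(z)=f$.

This has three consequences.

* *$F$ is a group.* Take $x=e$ in $(*)$. By 3, $u,z\in F$, so $f$ has a left inverse.
* *If $r(x)=\ell(y)$, then $x|y$ is defined.* Write $x=u/z$ with $z|y$ defined. Then $r(z)=r(x)$, and comparison with $x=t(x)/x$ gives $z=x$.
* *If $r(x)=e$, then $x\in G$.* Compare the decompositions $t(x)/x$ and $x/b(x)$.

Next we show that $(t,r):X\to G\times F$ is bijective. Given $(g,f)$, write $g=u/z$ with $r(z)=f^{-1}$. Then $t(u)=g$ and $r(u)=f$, which proves surjectivity. Suppose also that $t(x)=g$ and $r(x)=f$. By surjectivity, choose $z'$ with $t(z')=b(x)$ and $r(z')=f^{-1}$. Then $r(x/z')=e$, so $x/z'$ lies in $G$ and equals its top edge $g$. Uniqueness in $(*)$ gives $x=u$.

Let $[g,f]$ be the point with $t=g$ and $r=f$. Call its left edge $g\triangleright f$ and its bottom edge $g\triangleleft f$. Then $[g,e]=g$, $[e,f]=f$, and
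$$[g,h\triangleright f]\,|\,[h,f]=[gh,f],\qquad [g,f]\,/\,[g\triangleleft f,f']=[g,ff'].$$
Taking left and bottom edges shows that $\triangleright$ and $\triangleleft$ are actions fixing $e$, and that
$$(gh)\triangleleft f=(g\triangleleft(h\triangleright f))(h\triangleleft f),\qquad g\triangleright(ff')=(g\triangleright f)((g\triangleleft f)\triangleright f').$$
These are the matched pair axioms. They say that the rule $gf=(g\triangleright f)(g\triangleleft f)$ makes $F\times G$ a group $\Gamma$. By construction, $X$ is its scheme of squares. ∎

**Proposition 4.3.** *In a split Hopf category, $m,I,\Delta,\epsilon$ are isomorphic to the functors given by (3) for an exact factorization of formal groups.*

*Proof.* By Proposition 3.1, we have $A=\mathcal O(X)$, $I\cong\mathcal O(F)$ and $E\cong\mathcal O(G)$ for closed subschemes $F,G\subset X$. By Lemma 2.1, $W$ is given by the graph of an automorphism $w$ of $X^2$. Now
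$$m\cong(\epsilon\boxtimes1)W,\qquad \Delta\cong W(1\boxtimes I).$$
So $m$ and $\Delta$ have the form (3), for partial operations defined on $w^{-1}(G\times X)$ and $w(X\times F)$ respectively.

In each bialgebra identity, one side is a relation. For associativity and coassociativity it is the graph of a partial map with closed domain. For $\Delta m$ it is $\{x|y=u/v\}\subset X^4$. In the remaining cases it is the diagonal, $F^2$, $G^2$ or a point.

Lemma 4.1 therefore turns these identities, and the description of $W$, into isomorphisms of correspondences. Lemma 4.2 applies. ∎

## 5. The coherence data

### Kac cohomology

Fix $\Gamma=FG$. Let $X_{p,q}$ be the scheme of grids of squares with $p$ columns and $q$ rows. The top and right edges identify it with $G^p\times F^q$ for all $p,q\ge0$.

These schemes form a bisimplicial formal scheme. The outer faces delete an outer column or row, the inner faces compose adjacent ones, and the degeneracies insert identities. Put $C^{p,q}=\mathcal O(X_{p,q})^\times$, written additively. Let $d_i^h,d_i^v$ be the pullbacks along the faces, and let $\partial_h,\partial_v$ be their alternating sums. The total differential is $d=\partial_h+(-1)^p\partial_v$.

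Let $\bar C\subset C$ be the subcomplex with $p,q\ge1$. Define $\mathbb H^3(G,F)$ to be its cohomology in total degree $p+q=4$. For the double of a finite group, this is the group defined in [CY].

We need two standard facts [Ka, GM, BSV], and recall why they hold.

First, there is the *Kac exact sequence*
$$H^3(\Gamma)\to H^3(G)\oplus H^3(F)\to\mathbb H^3(G,F)\to H^4(\Gamma)\to H^4(G)\oplus H^4(F).\tag{4}$$
Here $H^*(\Gamma)$ is the cohomology of $\mathcal O(\Gamma^\bullet)^\times$, and the outer maps are restrictions. Indeed, $C/\bar C$ is the sum of the complexes of $G$ and $F$ in positive degrees. An $n\times n$ grid is freely determined by its diagonal squares, so $X_{n,n}$ is the nerve of $\Gamma$. By the Eilenberg–Zilber theorem, $C$ computes $H^*(\Gamma)$. This argument works with $\mathcal O^\times$ replaced by any contravariant functor to abelian groups.

Second, every class in $\mathbb H^3$ has a *normalized* representative, meaning one that vanishes on grids with an identity row or column. This follows from the normalization theorem for $C$ and $C/\bar C$, and the five lemma.

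### Units

**Lemma 5.1.** *Two bitensor structures with the same $m,\Delta,\alpha,\phi,\beta$ are equivalent, by an equivalence whose underlying functor is the identity.*

*Proof.* The unit of a monoidal category is unique up to a unique isomorphism compatible with its constraints. The unit constraint of a strong monoidal functor is determined by its tensorator [EGNO, §§2.2, 2.4]. So we may assume that the monoidal category $\mathcal C$ and the monoidal functor $\Delta$ are the same in both structures.

The two counits $\epsilon,\epsilon'$ are both units for convolution of functors $\mathcal C\to k\text{-Mod}$. By the same uniqueness statement, the isomorphism
$$\epsilon\cong(\epsilon\boxtimes\epsilon')\Delta\cong\epsilon'$$
is compatible with the counit constraints. It is monoidal, because it is composed of counit constraints, which are monoidal. ∎

### Proof of Theorem A

The cocycle calculation follows [CY], with functions on formal schemes in place of scalars.

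*The untwisted structure.* Multiplying $p$ inputs and then comultiplying to $q$ outputs gives the correspondence
$$X^p\leftarrow X_{p,q}\to X^q,$$
whose legs compose the columns and the rows. It is a relation, since the top and right edges of a grid can be read off from its image.

Each of the ten constraints has a canonical choice, coming from the unique isomorphism of correspondences. In each coherence axiom, all vertices are isomorphic to one relation $X_{p,q}$. A relation has no nontrivial automorphism as a correspondence. So the canonical constraints satisfy all the axioms.

*From a Hopf category to a class.* By Proposition 4.3, we may assume that the structure functors are given by (3). By Lemma 4.1, the constraints $\alpha,\phi,\beta$ differ from the canonical ones by elements of $C^{3,1},C^{2,2},C^{1,3}$. We denote these elements by the same letters.

In a main axiom, each occurrence of a constraint contributes the pullback of its function along the face map that selects the relevant subgrid. The two pentagons become $\partial_h\alpha=0$ and $\partial_v\beta=0$. The other two axioms become
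$$d_1^v\alpha+d_1^h\phi+d_3^h\phi=d_0^h\phi+d_2^h\phi+d_0^v\alpha+d_2^v\alpha\quad\text{on }X_{3,2},$$
$$d_1^h\beta+d_1^v\phi+d_3^v\phi=d_0^v\phi+d_2^v\phi+d_0^h\beta+d_2^h\beta\quad\text{on }X_{2,3}.$$
These read $\partial_v\alpha+\partial_h\phi=0$ and $\partial_v\phi+\partial_h\beta=0$. So the four main axioms say exactly that $c=(-\alpha,\phi,\beta)$ is a cocycle in $\bar C$.

Transporting the structure along automorphisms $j\in C^{2,1}$ of $m$ and $\kappa\in C^{1,2}$ of $\Delta$ replaces $(\alpha,\phi,\beta)$ by
$$(\alpha+\partial_hj,\ \ \phi-\partial_vj-\partial_h\kappa,\ \ \beta+\partial_v\kappa).$$
This replaces $c$ by $c-d(j,\kappa)$. Hence $\omega=[c]$ does not depend on how $m$ and $\Delta$ were identified with (3).

*Invariance.* By Lemma 2.1, an equivalence of two such Hopf categories is induced by an isomorphism $X\to X'$. By Lemma 4.1, this isomorphism preserves $F$, $G$, $|$ and $/$. So it is an isomorphism of exact factorizations. Once we identify the two factorizations, the monoidal and comonoidal constraints of the equivalence form a pair $(j,\kappa)$ as above. Thus the two classes agree.

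*Injectivity.* Suppose an isomorphism of factorizations matches the two classes. After transport along it and along a suitable $(j,\kappa)$, the two structures have the same $m,\Delta,\alpha,\phi,\beta$. Lemma 5.1 gives an equivalence inducing the given isomorphism.

*Surjectivity.* Represent $\omega$ by a normalized cocycle. Use it to twist the canonical $\alpha,\phi,\beta$, and keep the other seven constraints canonical. The main axioms hold by the calculation above.

In the other twelve axioms, every occurrence of $\alpha$, $\phi$ or $\beta$ has an input equal to $I$ or an output fed into $\epsilon$. The twisting function is then evaluated on a grid with an identity column or row, where it vanishes. So these axioms still hold. The shear is an equivalence by Lemma 4.2. ∎

### Proof of Corollary B

The algebra $\mathcal O(G\times F)$ is finite-dimensional exactly when $G$ and $F$ are finite group schemes. This gives the second assertion.

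In characteristic zero, finite group schemes are reduced by Cartier's theorem. So split finite Hopf categories are semisimple. For a general finite Hopf category $A\text{-Mod}$, extend $A$, the structure bimodules and the constraints to $\bar k$. Then $A\otimes\bar k$ is semisimple, and hence so is $A$. ∎

## 6. Lifting the antipode

The next result is a variant of the theorem of [LYZ]. We include a proof because we assume no positivity of the antipode and do not allow rescaling of the basis.

**Proposition 6.1.** *A based bialgebra $H$ with an antipode is isomorphic, with its basis, to $H(G,F)$ for an exact factorization of a finite group.*

*Proof.* Let $X$ be the basis and $\{x^*\}$ the dual basis. Let $F\subset X$ be the support of $1$. Since $x\cdot1=x$, there is exactly one $r(x)\in F$ with $x\,r(x)\neq0$. It has coefficient one in $1$, and $x\,r(x)=x$. The same holds on the left. It follows that $F$ consists of orthogonal idempotents with sum $1$.

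By positivity and $\Delta1=1\otimes1$, the span of $F$ is a sub-bialgebra. Being finite-dimensional, it is a Hopf subalgebra. So $F$ is a group, with $\Delta f=\sum_{f'f''=f}f'\otimes f''$.

Dually, $\epsilon=\sum_{g\in G}g^*$ for a subset $G\subset X$ carrying a group structure, and the coordinate projection $\pi:H\to\mathbb Q[G]$ is a Hopf map. Moreover $(1\otimes\pi)\Delta x=x\otimes b(x)$ for some $b(x)\in G$. Thus $b$ is a $G$-grading of the algebra $H$, and the second tensor factors of $\Delta x$ have degree $b(x)$. We have $F\cap G=\{e\}$, and $b(g)=g$, $b(f)=r(g)=e$ for $f\in F$, $g\in G$.

*Step 1: the only $z\in X$ with $b(z)=r(z)=e$ is $e$.* The operator $\Psi(T)=\mathrm{id}*T$ on $\operatorname{End}H$ is invertible. In the basis of matrix units, its entries lie in $\mathbb N$.

In Sweedler notation, put $\mu_x(z)=xz$ and $\nu_\xi(z)=\xi(z_1)z_2$ for $\xi\in H^*$. Define $\tau\in\operatorname{End}H$ by
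$$\xi(\tau x)=\operatorname{tr}(\mu_x\nu_\xi).$$
The entries of $\tau$ are nonnegative. The matrix unit $E_{ee}$ occurs in $\tau$, because $\mu_e\nu_{e^*}(e)=e$. Taking traces in $\nu_\xi\mu_x=\mu_{x_2}\nu_{\xi(x_1\,\cdot)}$ gives $\tau(x)=x_1\tau(x_2)$. That is, $\Psi\tau=\tau$.

Hence $\Psi$ preserves the span of the matrix units occurring in $\tau$. It is invertible on this span, so there it dominates a permutation matrix $P$ entrywise. We get $\tau=\Psi\tau\ge P\tau$, and both sides have the same coordinate sum. So $(\Psi-P)\tau=0$, and $\Psi=P$ on this span.

In particular, $\Psi(E_{ee})$ is a single matrix unit. But $\Psi(E_{ee})=\sum_{b(z)=r(z)=e}E_{zz}$, which proves Step 1.

*Step 2: if $x\in X$ and $r(x)=e$, then $x\in G$.* Put $g=b(x)^{-1}$. The shear is injective, so $g_1\otimes g_2x\ne0$. Hence $yx\ne0$ for some $y$ of degree $g$. By Step 1, $yx$ is a nonzero multiple of $e$. Therefore $\epsilon(x)\neq0$.

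*Step 3: the antipode has entries in $\mathbb N$.* By Step 2, $He$ has basis $G$. So $\pi:He\to\mathbb Q[G]$ is an isomorphism of left $H$-modules. Thus $\Lambda=\sum_{g\in G}g$ satisfies $h\Lambda=\epsilon(h)\Lambda$. This gives the usual identity for integrals,
$$\Lambda_1\otimes h\Lambda_2=S(h_1)h_2\Lambda_1\otimes h_3\Lambda_2=S(h)\Lambda_1\otimes\Lambda_2.$$
Put $\chi=\sum_{f\in F}f^*$. By the grading, only $g=e$ contributes to $\Lambda_1\chi(\Lambda_2)$, so this element equals $\sum_ff^{-1}=1$. Hence $S(h)=\Lambda_1\chi(h\Lambda_2)$, which proves Step 3.

The shear $W$ and its inverse $x\otimes y\mapsto x_1\otimes S(x_2)y$ now both have entries in $\mathbb N$. So $W$ permutes $X^2$. The formulas $m=(\epsilon\otimes1)W$ and $\Delta x=W(x\otimes1)$ show that the structure has the form (3). Correspondences of finite sets with the same matrix are isomorphic, so Lemma 4.2 finishes the proof. ∎

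### Proof of Theorem C

If $W$ is an equivalence, it is invertible on $K_0$, so $K_0$ is a Hopf algebra.

Conversely, suppose $K_0$ is a Hopf algebra. By Proposition 6.1, the simple objects $L_x$ are indexed by the squares of a finite exact factorization. We must show that $W$ is an equivalence.

*Translation functors.* Let $\sigma_x$ be the exact functor to vector spaces with $\dim\sigma_x(L_y)=\delta_{xy}$. Exact functors to vector spaces correspond to projective right modules, so they are determined by their dimensions on simples. Hence
$$\epsilon\cong\bigoplus_{g\in G}\sigma_g,\qquad(\sigma_u\boxtimes\sigma_z)\Delta\cong\sigma_{u/z},\qquad\sigma_{z|y}(-\cdot L_y)\cong\sigma_z,\tag{5}$$
whenever the composites are defined. Put $T_z=(1\boxtimes\sigma_z)\Delta$. This functor is exact, and $T_z(L_{u/z})\cong L_u$. By (5), coassociativity and the counit constraint,
$$T_uT_z\cong T_{u/z},\qquad\mathrm{id}\cong\bigoplus_{g\in G}T_g.$$

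*Blocks.* The composition factors of $I$ are the $L_f$ with $f\in F$, each occurring once. Since $\Delta I\cong I\boxtimes I$, we have $T_f(I)\cong I$. Apply the functors $T_f$ to one simple subobject of $I$. This shows that every $L_f$ embeds in $I$. So $I\cong\bigoplus_fL_f$, and
$$\mathrm{id}\cong\bigoplus_{g,f}T_g(-\cdot L_f).$$
The $(g,f)$ summand is exact and kills all simples except the one with $b=g$ and $r=f$. Therefore $\mathcal C=\bigoplus_x\mathcal C_x$, where $\mathcal C_x=A_x\text{-Mod}$ and $A_x$ is local with simple module $L_x$.

The functors
$$T_z:\mathcal C_{u/z}\to\mathcal C_u,\qquad L_z\cdot-:\mathcal C_y\to\mathcal C_{z|y}$$
are equivalences. Their inverses come from the vertical and horizontal inverses of $z$.

*The shear on a block.* Fix $x,y$, and write $x=u/z$ with $z|y$ defined. The exact functor $W$ permutes the blocks of $\mathcal C\boxtimes\mathcal C$. It maps $\mathcal C_x\boxtimes\mathcal C_y$ to $\mathcal C_u\boxtimes\mathcal C_{z|y}$, taking the simple object to the simple object. So does the equivalence $W_0=T_z\boxtimes(L_z\cdot-)$.

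Put $V_x=\operatorname{Ext}^1(L_x,L_x)$. Both functors induce maps
$$V_x\oplus V_y\to V_u\oplus V_{z|y},$$
and the map induced by $W_0$ is diagonal. We compare them.

* The object $\Delta L_x$ is semisimple, since its factors lie in distinct blocks. So $W(L_x\boxtimes-)\cong L_u\boxtimes(L_z\cdot-)$ on $\mathcal C_y$. The two maps therefore agree on $V_y$.
* By (5), $(1\boxtimes\sigma_{z|y})W(-\boxtimes L_y)\cong T_z$. The two maps therefore have the same component $V_x\to V_u$.

So $W_0^{-1}W$ is unitriangular on $V_x\oplus V_y$.

By Lemma 2.1, $W_0^{-1}W$ is restriction along an endomorphism $\psi$ of the local algebra $B=A_x\otimes A_y$. Let $J$ be its radical. The space $V_x\oplus V_y$ is the continuous dual of $J/J^2$, so $(\psi-1)^2=0$ on $J/J^2$. Each $J^n/J^{n+1}$ is a quotient of $(J/J^2)^{\otimes n}$, so $\psi$ is unipotent on it. Hence $\psi$ is invertible on each $B/J^n$, and so on $B=\varprojlim B/J^n$. Thus $W$ is an equivalence. ∎

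## 7. Proof of Theorem D

We use the Cartier–Gabriel–Kostant theorem [Mo, §5.6]. Every formal group is the semidirect product $\Gamma^\circ\rtimes\Gamma(k)$ of its identity component and its group of points. In characteristic zero, connected formal groups are equivalent to Lie algebras, through $\mathcal O(N)=U(\mathfrak n)^*$.

**Part 1.** By Theorems C and A, every categorification comes from an exact factorization $\Gamma=FG$ and a class $\omega$. Its simple objects are indexed by $G(k)\times F(k)$.

Exactness of $\epsilon$ means that $\mathcal O(G\times\{e\})$ is projective over $\mathcal O(G\times F)$. This forces $F$ to be discrete. Finite rank forces $F$ and $G(k)$ to be finite.

Conversely, assume these conditions. Each correspondence in (3) then has finitely many components, and its left leg maps each of them isomorphically onto a component. So the category is exact of finite rank, with $K_0=H(G(k),F)$.

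Since $F$ is discrete, $N=\Gamma^\circ$ equals $G^\circ$. Hence $\Gamma=N\rtimes\Gamma_0$ and $G=N\rtimes G_0$. Every connected formal group with a $\Gamma_0$-action gives such a factorization.

By the proof of Theorem A, two categorifications are equivalent exactly when some isomorphism of factorizations is the identity on $k$-points and matches the classes. Such an isomorphism is a $\Gamma_0$-equivariant isomorphism of the groups $N$.

**Part 2.** Let $J(Y)\subset\mathcal O(Y)$ be the ideal of functions vanishing at all $k$-points. In characteristic zero, the exponential gives a natural decomposition
$$\mathcal O(Y)^\times\cong\operatorname{Map}(Y(k),k^\times)\times J(Y).$$
Hence $\mathbb H^3(G,F)=\mathbb H^3(G_0,F)\oplus\mathbb H^3_J$, where the second summand has coefficients in $J$.

For a finite group $P$ acting on $N$, the additive complex $\mathcal O((N\rtimes P)^\bullet)$ is the bar complex computing
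$$\operatorname{Ext}^*_{U(\mathfrak n)\rtimes P}(k,k)=H^*(\mathfrak n,k)^P.$$
It is the direct sum of its $J$-part and the complex computing $H^*(P,k)$. The latter is acyclic in positive degrees. Also $J(F^n)=0$. So (4), with coefficients in $J$, reads
$$H^3(\mathfrak n,k)^{\Gamma_0}\to H^3(\mathfrak n,k)^{G_0}\to\mathbb H^3_J\to H^4(\mathfrak n,k)^{\Gamma_0}\to H^4(\mathfrak n,k)^{G_0}.$$
The outer maps are inclusions. This identifies $\mathbb H^3_J$ with the stated quotient, naturally in $\mathfrak n$.

**Part 3.** In $Q\times Q$ we have $(g,g)(f,1)=(gfg^{-1},1)(g,g)$. So the squares satisfy
$$[g,f][g',f']=\delta_{f,\,g'f'g'^{-1}}[gg',f'],\qquad\Delta[g,f]=\sum_{f'f''=f}[g,f']\otimes[g,f''].$$
These are the formulas for $D(\mathbb N[Q])$ in [CY].

Let $p_1,p_2:Q\times Q\to Q$ be the projections. In positive degrees, the class $p_1^*a+p_2^*a'$ restricts to $a$ on $F$ and to $a+a'$ on $G_0$. So the outer maps in (4) are split surjective, and
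$$\mathbb H^3(G_0,F)\cong H^4(Q\times Q,k^\times)\big/\big(p_1^*H^4(Q,k^\times)\oplus p_2^*H^4(Q,k^\times)\big).$$
If $k=\bar k$, then $k^\times$ is divisible, so $H^4(-,k^\times)=\operatorname{Hom}(H_4(-,\mathbb Z),k^\times)$. The Künneth formula now gives the result. ∎

## 8. Examples and sharpness

Over $\mathbb C$, the number of finite categorifications of $D(\mathbb N[Q])$ is $n^2$ for $Q=\mathbb Z/n$, four for $S_3$, and two for $A_5$. There is exactly one if and only if $H_1(Q,\mathbb Z)=H_2(Q,\mathbb Z)=0$.

In characteristic $p$, every double has non-semisimple finite categorifications. For instance, take $N=\alpha_p$ or $\mu_p$ with trivial action.

The antipode is needed in Corollary B. Consider representations of the poset $\{0<1\}$, with the pointwise product and with $\Delta$ given by pullback along $\max$. They form a finite exact bitensor category that is not semisimple over any field.

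Finite rank is needed in Theorem C. The category $\bigoplus_n\operatorname{Rep}_{\mathbb C}S_n$, with induction and restriction, categorifies the Hopf algebra of symmetric functions. Its shear does not preserve simple objects, so it is not a Hopf category.
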